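\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\HR}{\textsc{Harmonic Ranking}}
\newcommand{\Nb}{\overline N}

\title{A Cubic Score Distribution for Harmonic Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peng and Tang proved that \HR{} is $0.698015475248$-competitive for
edge-weighted oblivious bipartite matching. Their proof uses a score
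function with $240$ steps and a maximum flow in a network with about
$28$ million arcs. We give a proof that can be checked with a pocket
calculator. The scores are drawn from a distribution whose distribution
function is a cubic, and the resulting ratio is $0.69802$. The main step
replaces the two arbitrary cutoff curves of the primal--dual analysis by a
single real threshold. What remains is calculus in one variable.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} oblivious matching, Ranking, randomized greedy,
primal--dual analysis.

\section{Introduction}

\paragraph{Oblivious bipartite matching.}
An instance $G$ consists of finite vertex sets $L$ and $R$, a known weight
$w_{uv}\ge0$ for each pair in $L\times R$, and a hidden edge set
$E\subseteq L\times R$. An algorithm chooses an order in which to probe the
pairs. A probed pair joins the matching exactly when it is an edge and both
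of its endpoints are still free. We write $\ALG(G)$ for the weight obtained
and $\OPT(G)$ for the maximum weight of a matching in $E$.

Tang, Wu, and Zhang~\cite{TWZ} achieved the ratio $1-1/e$, and Huang, Sun,
Wu, and Zhao~\cite{HSWZ} achieved $0.659$. Peng and Tang~\cite{PT26} then
introduced the following algorithm. Its parameter is a \emph{score
function}, that is, a nonincreasing, right-continuous
$h:[0,1)\to\mathbb R_{>0}$.

\begin{center}
\fbox{\parbox{.92\linewidth}{\textbf{Harmonic Ranking with score function
$h$.} Each vertex $j$ draws an independent uniform rank $r_j\in[0,1)$ and
receives the score $s_j=h(r_j)$. Pairs are probed from the highest to the
lowest priority
\[
 \pi_{uv}=w_{uv}\,\frac{s_us_v}{s_u+s_v}.
\]}}
\end{center}

Their main theorem gives an explicit $h$ with ratio $0.698015475248$. We
prove it again, with a different $h$ and a marginally larger constant. Let
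\[
 F(x)=0.885x+0.655x^2-0.54x^3,\qquad f(x)=F'(x)=0.885+1.31x-1.62x^2 .
\]
Since $f>0$ on $[0,1]$ and $F(1)=1$, the function $h^\star(r)=F^{-1}(1-r)$
is a score function. Its scores have distribution function $F$.

\begin{theorem}\label{thm:main}
For every instance $G$ and every way of breaking ties, \HR{} with score
function $h^\star$ satisfies $\E[\ALG(G)]\ge0.69802\,\OPT(G)$.
\end{theorem}

\subsection{Technical overview}

\paragraph{From two curves to one threshold.}
As in~\cite{PT26}, the loss on an edge is bounded by a functional of two
cutoff curves. Peng and Tang discretize this functional and optimize it by
a minimum cut. We instead split the scores into \emph{low} and \emph{high}
at $\theta=0.41$. One pointwise inequality removes the interaction between
the curves wherever a high score is involved on the receiving side. For each
low score the worst cutoff is then all or nothing, and the choice is
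monotone in the score. Hence one threshold describes the worst case.

\paragraph{Where the constant comes from.}
If both curves jump from $0$ to $\theta$ at $\theta$, each contributes
\[
 F(\theta)\int_\theta^1\frac{x}{x+\theta}\dd F(x)=0.150844\ldots
\]
to the loss. We show that no threshold raises this above $0.15099$, by
comparing the derivative in the threshold with explicit polynomials. The
ratio is $1-2\cdot0.15099$.

\subsection{Further related work}

\textsc{Ranking} is due to Karp, Vazirani, and Vazirani~\cite{KVV}, and its
analysis by gain sharing to Devanur, Jain, and Kleinberg~\cite{DJK}. For
random arrivals, Mahdian and Yan~\cite{MY} obtained $0.696$ on unweighted
graphs by solving linear programs. Two-curve bounds originate with Huang,
Tang, Wu, and Zhang~\cite{HTWZ} and were developed in~\cite{JW,PT25}.

The algorithm, its gain split, and the edge-weighted two-curve bound of
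Section~\ref{sec:cutoffs} all come from~\cite{PT26}; we include a short
proof of the bound. Inequality~\eqref{eq:pointwise} below can be viewed as
an explicit substitute for part of their flow. The reduction to one
threshold, the cubic, and the estimates are the contribution of this paper.
No result of the cited papers is assumed.

\subsection{Roadmap}

Section~\ref{sec:cutoffs} derives the two-curve bound, and
Section~\ref{sec:threshold} reduces it to one threshold.
Section~\ref{sec:estimates} contains the estimates for the cubic.
Section~\ref{sec:proof} combines them to prove Theorem~\ref{thm:main}.

\section{Gain sharing and cutoffs}\label{sec:cutoffs}

Non-edges and edges of weight zero do not affect $\ALG$, so we discard them.
The remaining priorities are almost surely distinct. When $uv$ is selected,
give its endpoints the gains $\alpha_u=\pi_{uv}/s_u$ and
$\alpha_v=\pi_{uv}/s_v$, which add up to $w_{uv}$. Unmatched vertices gain
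$0$. Thus $\ALG=\sum_j\alpha_j$. Summing over an optimal matching, we see
that it suffices to prove $\E[\alpha_u+\alpha_v]\ge0.69802\,w_{uv}$ for every
edge $uv$.

For measurable $a,b:(0,1]\to[0,1]$, put
\begin{gather*}
 P(x)=\frac{a(x)}{x+a(x)},\qquad Q(y)=\frac{b(y)}{y+b(y)},\\
 \mathcal L(a,b)=\iint\bigl(\one\{y<a(x)\}+\one\{x<b(y)\}\bigr)
 \bigl(1-P(x)-Q(y)\bigr)\dd F(x)\dd F(y).
\end{gather*}

\begin{lemma}\label{lem:curves}
Every edge $uv$ satisfies
$\E[\alpha_u+\alpha_v]\ge\bigl(1-\sup_{a,b}\mathcal L(a,b)\bigr)w_{uv}$.
\end{lemma}

\begin{proof}
Scale so that $w_{uv}=1$, and condition on all scores except $x=s_u$ and
$y=s_v$. Let $\tau_j$ be the priority at which $j$ is matched in the run on
$G-u-v$, with $\tau_j=0$ if $j$ stays free. Set
\[
 A(x)=\max\{\pi_{uj}:uj\in E,\ j\ne v,\ \pi_{uj}>\tau_j\},
 \qquad\max\varnothing=0,
\]
and define $B(y)$ symmetrically. Both functions are nondecreasing. A run
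agrees with the run on $G-u-v$ until it matches $u$ or $v$. Therefore $A(x)$
is the priority at which $u$ is matched in $G-v$, and $uv$ is selected in
$G$ whenever $\pi_{uv}>\max\{A(x),B(y)\}$.

Compare the runs on $G$ and $G-v$. At all times, every vertex of $L$ that is
matched in $G-v$ is matched in $G$, and every vertex of $R-v$ that is
matched in $G$ is matched in $G-v$. Indeed, suppose this holds before a
probe. If only $G-v$ accepts the edge, its $L$-endpoint was already matched
in $G$. If only $G$ accepts it, its $R$-endpoint is $v$ or was already
matched in $G-v$. So the claim persists. It follows that
$\alpha_u\ge A(x)/x$, and symmetrically $\alpha_v\ge B(y)/y$.

For fixed $x$, the $y\in(0,1]$ with $A(x)>\max\{xy/(x+y),B(y)\}$ form an
initial interval. Let $a(x)$ be its length, and define $b(y)$ symmetrically.
Then $A(x)\ge xP(x)$ and $B(y)\ge yQ(y)$, so
$\alpha_u+\alpha_v\ge P(x)+Q(y)$. The regions $\{y<a(x)\}$ and $\{x<b(y)\}$
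are disjoint. Almost everywhere outside them $uv$ is selected and
$\alpha_u+\alpha_v=1$. Integrating proves the lemma.
\end{proof}

\section{From two curves to one threshold}\label{sec:threshold}

Let $\theta=0.41$ and $\sigma=2\theta=0.82$. Write $c_+=\max\{c,0\}$, and
let $\partial_2$ denote differentiation in the second argument. Define
\begin{gather*}
 H(x,z)=\frac{xF(z)}{x+z},\qquad k(x,z)=\frac{\partial_2H(x,z)}{f(z)},\\
 N(x,z)=\int_{(\sigma-x)_+}^1\Bigl(k(y,x)-\frac z{x+z}\Bigr)_+\dd F(y),
 \qquad \Phi=H+N .
\end{gather*}
The quadratic $F(z)/z$ increases up to $x_0=0.655/1.08=0.6064\ldots$, so
\[
 \phi(x):=\sup_{0<z\le x}\frac{F(z)}z=\frac{F(x)}x+0.54(x-x_0)_+^2 .
\]
We will use that
\begin{equation}\label{eq:convex}
 \Phi(x,z')\le\max\{\Phi(x,0),\Phi(x,z)\}\qquad(0\le z'\le z\le\theta).
\end{equation}
To see this, view both summands as functions of $z'/(x+z')$. The term $N$ is
convex. The term $H$ is at most the linear function with slope $xF(z)/z$,
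with equality at $z'=0$ and $z'=z$.

\begin{proposition}\label{prop:threshold}
For all $a,b$ we have
$\mathcal L(a,b)\le2\varepsilon+2\sup_{0\le z\le\theta}\Theta(z)$, where
\begin{align*}
 \Theta(z)&=\int_z^\theta\frac{y(\sigma-y)}\sigma\,\phi(\sigma-y)\dd F(y)
 +\int_\theta^1\max\{\Phi(x,0),\Phi(x,z)\}\dd F(x),\\
 \varepsilon&=\int_0^\theta\!\!\int_\theta^1
 \Bigl(k(x,y)-\frac{\sigma-y}\sigma\Bigr)_+\dd F(x)\dd F(y).
\end{align*}
\end{proposition}

\begin{proof}
With $\mu_a(y)=\int\one\{y<a(x)\}\dd F(x)$, and $\mu_b$ defined likewise,
\[
 \mathcal L=\int\bigl[H(x,a(x))-P(x)\mu_b(x)\bigr]\dd F(x)
 +\int\bigl[H(y,b(y))-Q(y)\mu_a(y)\bigr]\dd F(y).
\]
Let $\kappa(x,y)=k(x,y)_+\one\{y>\theta,\ x+y>\sigma\}$ and
$K(x,z)=\int_0^z\kappa(x,y)\dd F(y)$. Since $Q\ge0$,
\begin{equation}\label{eq:pointwise}
 Q(y)\one\{y<a(x)\}\ge\kappa(x,y)\one\{y<a(x)\}-\bigl(\kappa(x,y)-Q(y)\bigr)_+ .
\end{equation}
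Integrate this over all $x$ and over $y>\theta$, and do the same with $a$
and $b$ exchanged. We obtain $\mathcal L\le X(a,b)+X(b,a)$, where
\[
 X(a,b)=\int_\theta^1(H-K+N)(x,a(x))\dd F(x)
 +\int_0^\theta\bigl[(H-K)(y,b(y))-Q(y)\mu_a(y)\bigr]\dd F(y).
\]
By the choice of $\kappa$, the function $(H-K)(x,\cdot)$ equals
$H(x,\cdot)$ up to $\max\{\theta,\sigma-x\}$ and is nonincreasing
afterwards.

\emph{High scores.} As $N(x,\cdot)$ is nonincreasing, the first integrand
is at most $\Phi(x,\bar a(x))$, where $\bar a=\min\{a,\theta\}$.

\emph{Low scores.} To bound the second integrand we may assume
$b(y)\le\sigma-y$. It then equals $Q(y)\bigl(yF(b(y))/b(y)-\mu_a(y)\bigr)$,
or $0$ if $b(y)=0$, and so is at most
\[
 \frac{\sigma-y}\sigma\bigl(y\phi(\sigma-y)-\mu(y)\bigr)_+,
 \qquad \mu(y):=\int_\theta^1\one\{y<\bar a(x)\}\dd F(x).
\]
Here $\mu$ is nonincreasing, while $y\phi(\sigma-y)$ is increasing because
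$\phi\ge0.885$ and $\phi'\le0.655$. Hence there is a $z\in[0,\theta]$ such
that $y\phi(\sigma-y)-\mu(y)$ is nonpositive below $z$ and nonnegative above
$z$. Consequently
\[
 X(a,b)\le\int_z^\theta\frac{y(\sigma-y)}\sigma\phi(\sigma-y)\dd F(y)
 +\int_\theta^1\biggl[\Phi(x,\bar a(x))
 -\int_z^{\max\{z,\bar a(x)\}}\frac{\sigma-y}\sigma\dd F(y)\biggr]\dd F(x).
\]
If $\bar a(x)\le z$, bound the bracket by~\eqref{eq:convex}. Otherwise
$\Phi(x,\bar a(x))\le\Phi(x,z)+\int_z^{\bar a(x)}k(x,y)\dd F(y)$, so the
bracket is at most
$\Phi(x,z)+\int_0^\theta\bigl(k(x,y)-\frac{\sigma-y}\sigma\bigr)_+\dd F(y)$.
Thus $X(a,b)\le\Theta(z)+\varepsilon$, and the same argument applies to
$X(b,a)$.
\end{proof}

\section{Estimates for the cubic}\label{sec:estimates}

In this section, coefficients in identities may be rounded in the last digit
shown. All inequalities hold exactly as written.

\subsection{An explicit majorant}

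Direct differentiation gives
\[
 k(y,x)=\frac{y\,(y-xe(x))}{(x+y)^2},\qquad
 e(x):=\frac{F(x)}{xf(x)}-1=\frac{1.08\,x(x-x_0)}{f(x)} .
\]
Define
\begin{gather*}
 \Delta(x,z)=1-2z-xz-(x+z)e(x),\qquad
 \rho(x,z)=\frac{1.01\,\Delta(x,z)_+}{(1+4z)(x+z)},\\
 \Nb(x,z)=\int_z^\infty\rho(x,s)\dd s,\qquad J=H+\Nb .
\end{gather*}

\begin{lemma}\label{lem:majorant}
For $0<x\le1$ and $z\ge0$ we have
$\int_0^1\bigl(k(y,x)-\frac z{x+z}\bigr)_+\dd F(y)\le\Nb(x,z)$.
In particular, $\Phi\le J$.
\end{lemma}

\begin{proof}
Let $m(s)$ be the $F$-measure of $Y_s=\{y\in(0,1]:k(y,x)>s/(x+s)\}$. The
integral equals $\int_z^\infty x\,m(s)(x+s)^{-2}\dd s$, so it suffices to
show $x\,m(s)/(x+s)^2\le\rho(x,s)$.

Clearing denominators shows that $y\in Y_s$ if and only if
$y-xs/y>2s+(x+s)e(x)$. So $Y_s$ is empty or an interval ending at $1$, and
every $y\in Y_s$ satisfies $(1-y)(1+xs/y)\le\Delta(x,s)$. Put $r=\sqrt y$
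and $\psi(r)=r^2+0.115r^4-0.54r^6$, so that $1-F(y)=(1-y)\psi(r)/y$. Since
$(y+xs)(x+s)\ge x(r+s)^2$,
\[
 \frac{x(1-F(y))}{(x+s)^2}
 \le\frac{\Delta(x,s)}{x+s}\cdot\frac{x\psi(r)}{(y+xs)(x+s)}
 \le\frac{\Delta(x,s)}{x+s}\cdot\frac{\psi(r)}{(r+s)^2}.
\]
Letting $y$ decrease to $\inf Y_s$, we are done once we know that
$(1+4s)\psi(r)\le1.01(r+s)^2$.

If $r\le\frac12$, then $\psi(r)\le1.01r^2$ and $(1+4s)r^2\le(r+s)^2$. If
$r\ge\frac12$, then $(1+4s)(r-\frac14)=(r+s)^2-(r-s-\frac12)^2$. Moreover,
with $d=r-0.7\ge-0.2$,
\[
 1.01(r-\tfrac14)-\psi(r)=0.000419-0.003233d
 +d^2(0.6067+3.3824d+3.854d^2+2.268d^3+0.54d^4).
\]
The last bracket is at least $0.06$, and the resulting quadratic has no real
root.
\end{proof}

\subsection{Bounds along the line $x+z=\sigma$}

Put $\gamma(z)=3.09\min\{z,0.11\}-0.132$ and
\begin{align*}
 p(t)&=0.00684-0.1026t+0.4416t^2-0.081t^3-1.508t^4+0.164t^5+1.58t^6+0.66t^7,\\
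 q(t)&=0.0046-0.0422t-0.1342t^2+2.182t^3-3.805t^4+0.188t^5+0.42t^6 .
\end{align*}

\begin{lemma}\label{lem:line}
Let $0\le t\le\theta$, $x=\theta+t$, and $z=\theta-t$. Then
\begin{enumerate}
\item[(a)] $\displaystyle\int_x^1\partial_2J(y,z)\dd F(y)
 -f(z)\frac{xz}\sigma\phi(x)\ge q(t)$;
\item[(b)] $f(x)\bigl(N(x,0)-J(x,z)\bigr)\le p(t)$;
\item[(c)] $\partial_2J(y,z)\ge\gamma(z)$ for all $y\in[x,1]$;
\item[(d)] $\displaystyle\varepsilon+\int_\theta^1J(y,\theta)\dd F(y)\le0.150889$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Common expansions.} For $0<y\le\sigma$, let
\[
 D(y)=f(y)\biggl[\int_{\sigma-y}^1k(s,y)\dd F(s)-H(y,\sigma-y)\biggr],
 \qquad I(y)=\int_{\sigma-y}^1\frac s{y+s}\dd F(s),
\]
and extend $D$ to $0$ by continuity. Then
$D(x)=(FI)'(x)-\bigl(zf(z)F(x)+xf(x)F(z)\bigr)/\sigma$, and
\begin{align*}
 I(x)={}&0.36297685-0.270139t-3.2529t^2-2.97t^3\\
 &+(-0.03098698+1.006166t+3.3026t^2+1.62t^3)\ln\frac{1.41+t}{0.82}.
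\end{align*}
Both formulas hold for negative $t$ too. Expanding the logarithm gives, for
$|t|\le\theta$,
\begin{align*}
 D(\theta+t)={}&0.0073870-0.0700543t+0.805891t^2+0.217800t^3-1.704664t^4\\
 &-0.498249t^5+0.62350t^6+0.29403t^7-0.0856t^8+0.0292t^9+\mathrm{err},
\end{align*}
with $|\mathrm{err}|\le2.2t^{10}$. For the error bound, note that the
logarithm in $FI$ is multiplied by a sextic whose coefficients, from the
constant term up, are at most $0.02$, $0.41$, $2.6$, $4.52$, $1.29$, $1.8$,
$0.88$ in absolute value. So for $n\ge11$ the coefficient of $t^{n-1}$ in
$D$ is at most $1.52\cdot1.41^{11-n}$ in absolute value. For
$0\le t\le\theta$ we conclude that
\begin{align}
 D(z)\ge{}&0.00738+0.07005t+0.8058t^2-0.2179t^3-1.7047t^4+0.498t^5+0.42t^6,
 \label{eq:Dlow}\\
 D(x)\le{}&0.00739-0.07005t+0.8059t^2+0.2179t^3-1.7046t^4\notag\\
 &-0.4982t^5+0.6236t^6+0.446t^7.\label{eq:Dup}
\end{align}
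The function $f(x)\Delta(x,\cdot)$ is affine. Its value $W$ at $z$ and its
slope $-\Lambda$ are given, again for either sign of $t$, by
\begin{align*}
 W(t)&=0.085024+2.110245t+0.2081t^2-3.2584t^3-1.62t^4,\\
 \Lambda(x)&=2.683963+1.336034t-2.8426t^2-1.62t^3 .
\end{align*}
Both are positive for $0\le t\le\theta$. Finally, by the AM--GM inequality,
\begin{equation}\label{eq:hinge}
 (x-x_0)_+\le(t-0.196)_+\le\min\{1.28t^2,\ 3.86t^3\}.
\end{equation}

\emph{Part (a).} The left side equals
\[
 D(z)-\int_x^1\rho(y,z)\dd F(y)-0.54f(z)\frac{xz}\sigma(x-x_0)_+^2 .
\]
We have $f(z)x/\sigma\le(0.885+1.31z)(1-z/\sigma)\le0.9$ and
$zt\le0.0421$. By~\eqref{eq:hinge}, the last term is at most $0.31t^5$.

To bound the integral, put $n=y+z\ge\sigma$. Then
$f(y)\Delta(y,z)/n=c_0/n+c_1+c_2n+c_3n^2$, with coefficients depending only
on $z$, and
\[
 c_0=(1-z)^2f(-z)\le0.885(1-1.5z),\qquad c_3=-1.08(1-1.5z).
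\]
This function of $n$ exceeds its tangent at $n=1$ by
$(n-1)^2(c_0/n+c_3)$, which is nonpositive. The tangent is
$\ell_0-\ell_1(n-\sigma)$, where
\begin{align*}
 \ell_0&=0.8718-0.1638z-6.7009z^2+7.1374z^3-1.9116z^4,\\
 \ell_1&=4.01-10.41z+6.745z^2+1.93z^3-1.62z^4>0 .
\end{align*}
Integrating its positive part gives
\[
 \int_x^1\rho(y,z)\dd F(y)\le\frac{0.505\,\ell_0^2}{(1+4z)\ell_1}
 \le C(t):=0.00278+0.1122t+0.94t^2-2.4t^3+2.1t^4 .
\]
For the second inequality, put $s=t-0.16\in[-0.16,0.25]$ and expand:
\begin{align*}
 (1+4z)\ell_1C-0.505\ell_0^2={}&(0.000164+0.001628s+0.007131s^2+0.010871s^3)\\
 &+s^4(2.718+15.325s-8.669s^2-72.277s^3-12.888s^4+13.608s^5).
\end{align*}
The first bracket stays positive when its last two terms are replaced by
$0.0053s^2$, as the discriminant shows. In the second, the negative terms
total less than $2.69$ in absolute value on each side of $s=0$. Subtracting
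$C(t)+0.31t^5$ from~\eqref{eq:Dlow} proves (a).

\emph{Part (b).} The left side equals
\[
 D(x)+f(x)\int_z^1\bigl(-k(y,x)\bigr)_+\dd F(y)-f(x)\Nb(x,z).
\]
The integrand vanishes unless $y<xe(x)$. We have $f\le1.15$,
$xf(x)\le0.72$, and $e(x)\le1.02(x-x_0)_+$. So by~\eqref{eq:hinge} the
middle term is at most $1.15\cdot0.72\,e(x)_+^3/6\le0.31t^6$.

For the last term, let $3\nu=4/(1+4z)+1/\sigma$. By AM--GM,
$(1+4z+4s)(\sigma+s)\le(1+4z)\sigma(1+\nu s)^3$. Therefore
\[
 f(x)\Nb(x,z)\ge\frac{1.01}{(1+4z)\sigma}
 \int_0^{W/\Lambda}\frac{W-\Lambda s}{(1+\nu s)^3}\dd s=\frac{0.505\,W^2}T,
\]
where
\begin{align*}
 T&=(1+4z)\sigma\Lambda+(1+4z+4\sigma)W/3\\
 &=5.978024-1.860301t-12.938861t^2-0.890624t^3+6.461333t^4+2.16t^5 .
\end{align*}
Now use $W^2/T\ge2\lambda W-\lambda^2T$ with $\lambda=0.01+0.44t$. This
gives
\begin{align*}
 f(x)\Nb(x,z)\ge{}&0.00055+0.0326t+0.3643t^2+0.2989t^3-0.1958t^4\\
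 &-0.6617t^5-0.6414t^6-0.212t^7 .
\end{align*}
Together with~\eqref{eq:Dup}, this proves (b).

\emph{Part (c).} We have
\[
 \partial_2J(y,z)=\frac y{y+z}\Bigl(f(z)-\frac{F(z)}{y+z}\Bigr)
 -\frac{1.01}{1+4z}\Bigl(\frac{(1-z)^2}{y+z}-z-e(y)\Bigr)_+ .
\]
This increases with $y\ge x$, because
$f^2e'=0.3537y^2+1.9116y-0.579675>0$ there. So take $y=x$. Then
$\Delta(x,z)\le0.825-1.6z$, since
\begin{align*}
 (0.825-1.6z)f(x)-W&=0.00282-0.0897z+1.942z^2-3.323z^3+1.62z^4\\
 &\ge0.0028-0.09z+0.85z^2>0 .
\end{align*}
Hence $\partial_2J(x,z)$ is at least
\[
 \Bigl(1-\frac z\sigma\Bigr)\Bigl(f(z)-\frac{F(z)}\sigma\Bigr)
 -\frac{1.01(0.825-1.6z)}{\sigma(1+4z)} .
\]
On $[0,\theta]$, the product has second derivative at most $1.9$ and the
fraction has second derivative at least $2.6$. So this lower bound is
concave. Its values at $0$, $0.11$, and $0.41$ exceed $-0.132$, $0.208$, and
$0.23$, which proves (c).

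\emph{Part (d).} First,
$\int_\theta^1H(y,\theta)\dd F(y)=F(\theta)I(\theta)<0.15084413$. By
Lemma~\ref{lem:majorant}, what remains is at most
\[
 \int_\theta^1\Nb(y,\theta)\dd F(y)+\int_0^\theta\Nb(y,\sigma-y)\dd F(y).
\]
At each point $(y,y')$ occurring here, $y'\ge\theta$ and $y+y'\ge\sigma$.
Hence
\[
 f(y)\Nb(y,y')\le
 \frac{1.01\,\bigl(f(y)\Delta(y,y')\bigr)_+^2}{2\cdot2.64\,\sigma\Lambda(y)} .
\]
In the first integral, with $y=\theta+s$,
\[
 f(y)\Delta(y,\theta)=0.085024-0.5737s-1.128s^2-0.4158s^3\le0.0851-0.57s .
\]
In the second, with $y=\theta-s$, the corresponding quantity is
$W(-s)\le0.0851-1.5s$. So only $y\in[0.35,0.56]$ contributes, and there
$\Lambda\ge2.59$. The two integrals total at most
\[
 \frac{1.01}{2\cdot2.64\cdot0.82\cdot2.59}\cdot\frac{0.0851^3}3
 \Bigl(\frac1{0.57}+\frac1{1.5}\Bigr)<0.0000448 .\qedhere
\]
\end{proof}

\subsection{The two polynomials}

\begin{lemma}\label{lem:poly}
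Let $S(t)=\int_0^t(p-q)$.
\begin{enumerate}
\item[(i)] We have $p>0$ on $[0,0.41]$, $p(t)\le0.00684-0.07t$ on
$[0,0.07]$, and $p\le0.0035$ on $[0.05,0.41]$.
\item[(ii)] We have $S(t)\le0.00224t-0.02t^2$ on $[0,0.05]$,
$S\le0.000063$ on $[0,0.3]$, and $S(0.3)\le-0.00029$.
\item[(iii)] We have $q\ge0.0087$ on $[0.3,0.41]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $[0,0.07]$, the polynomial $p$ lies between its Taylor polynomials at
$0$ of degrees one and two. This gives the linear bound, and positivity on
$[0,0.05]$. Next,
$p''=0.8832-0.486t-18.096t^2+3.28t^3+47.4t^4+27.72t^5$. On $[0,0.41]$ the
last three terms total at most $11.3t^2$, and
$47.4t^4-18.096t^2\ge-1.73$. So $|p''|\le1.1$, and $p$ is within $0.00022$
of the linear interpolant of the following values, which are rounded to the
nearest integer.
\[
\begin{array}{c|cccccccccc}
 t&.05&.09&.13&.17&.21&.25&.29&.33&.37&.41\\ \hline
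 10^5p(t)&279&103&37&57&130&222&297&324&279&150
\end{array}
\]

(ii) We have
\[
 S'=0.00224-0.0604t+0.5758t^2-2.263t^3+2.297t^4-0.024t^5+1.16t^6+0.66t^7 .
\]
On $[0,0.05]$ this is at most the sum of its first three terms, which gives
the first bound. On $[0,0.3]$,
$S''\le-0.0604+1.1516t-6.789t^2+10t^3$. This cubic is largest near
$t=0.113$, where it is below $-0.002$. So $S$ is concave on $[0,0.3]$. The
second bound follows from $S(0.08)<0.0000626$, $0<S'(0.08)<0.00003$, and
$S'(0.09)<0$. Finally, $S(0.3)=-0.000291\ldots$

(iii) On $[0.3,0.41]$ we have $q''\le-0.2684+13.092t-42t^2<0$. Also
$q(0.3)>0.0087$ and $q(0.41)>0.011$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

By Lemma~\ref{lem:curves} and Proposition~\ref{prop:threshold}, it suffices
to show that $\varepsilon+\Theta(z)\le0.15099$ for each $z=\theta-t$ in
$[0,\theta]$.

We bound the maximum in the definition of $\Theta$, noting that
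$\Phi(x,0)=N(x,0)$. For $\theta\le x\le\theta+t$, it is at most
$J(x,\sigma-x)+p(x-\theta)/f(x)$, by~\eqref{eq:convex},
Lemma~\ref{lem:line}(b), and $p>0$. For $x>\theta+t$, it is at most
$J(x,z)+(N(x,0)-J(x,z))_+$. Hence
$\Theta(z)\le\Theta_0(t)+\int_0^tp+\mathcal E(t)$, where
\begin{align*}
 \Theta_0(t)&=\int_z^\theta\frac{y(\sigma-y)}\sigma\phi(\sigma-y)\dd F(y)
 +\int_\theta^{\theta+t}J(x,\sigma-x)\dd F(x)+\int_{\theta+t}^1J(x,z)\dd F(x),\\
 \mathcal E(t)&=\int_{\theta+t}^1\bigl(N(x,0)-J(x,z)\bigr)_+\dd F(x).
\end{align*}
When $\Theta_0$ is differentiated, the two boundary terms at $x=\theta+t$
cancel. So Lemma~\ref{lem:line}(a) says that $\Theta_0'\le-q$, and part (d)
gives
\[
 \varepsilon+\Theta(z)\le0.150889+S(t)+\mathcal E(t).
\]
It remains to prove that $S(t)+\mathcal E(t)\le0.000101$.

Write $x=\theta+s$ with $s>t$. Use Lemma~\ref{lem:line}(b) if $x\le\sigma$,
and $N(x,0)\le J(x,0)$ if $x>\sigma$. Then part (c) yields
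\begin{equation}\label{eq:excess}
 f(x)\bigl(N(x,0)-J(x,z)\bigr)\le
 p(s)\one\{x\le\sigma\}-f(x)\int_{(\theta-s)_+}^z\gamma .
\end{equation}
Thus $\mathcal E(t)$ is at most the integral over $s$ of the positive part
of the right side.

For $t\le0.3$ we have $z\ge0.11$, and $g(\delta)=\int_{z-\delta}^z\gamma$ is
concave on $[0,z]$, with $g(0)=0$ and
$g(z)\ge\int_0^{0.11}\gamma>0.0041$. In particular, no $x>\sigma$
contributes to $\mathcal E(t)$. On $[\theta,\sigma]$ we have $f\ge0.869$,
and $0.869\cdot0.0041>0.0035$. So by concavity and
Lemma~\ref{lem:poly}(i), if $g(\delta)\ge0.0041$ and $t+\delta\ge0.05$, then
no $s\ge t+\delta$ contributes.

\emph{Case 1: $t\le0.05$.} Here $g(0.07-t)=0.2079(0.07-t)>0.0041$, so only
$s\le0.07$ contributes. In that range $f(x)\ge1.14$, and~\eqref{eq:excess}
is at most $0.00684-0.07s-0.237(s-t)$. Therefore
\[
 S(t)+\mathcal E(t)\le0.00224t-0.02t^2+\frac{(0.00684-0.07t)^2}{0.614}<0.00009 .
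\]

\emph{Case 2: $0.05\le t\le0.3$.} Here
$g(0.025)\ge\int_{0.085}^{0.11}\gamma>0.00423$, so only $s\le t+0.025$
contributes. In that range $g(s-t)\ge0.169(s-t)$ and $f(x)\ge0.97$, so
\eqref{eq:excess} is at most $0.0035-0.163(s-t)$. Therefore
\[
 S(t)+\mathcal E(t)\le0.000063+\frac{0.0035^2}{0.326}<0.000101 .
\]

\emph{Case 3: $t\ge0.3$.} The integral in~\eqref{eq:excess} can be negative
only if $\gamma$ is negative at its lower limit. This forces $x>0.777$, a
set of $F$-measure less than $0.171$. Minus the integral is then at most
\[
 -\int_0^z\gamma=0.132z-1.545z^2\le0.05(0.11-z)=0.05(t-0.3).
\]
So $\mathcal E(t)\le\int_t^{0.41}p+0.0086(t-0.3)$. By
Lemma~\ref{lem:poly}(iii), the last term is at most $\int_{0.3}^tq$.
Therefore
\[
 S(t)+\mathcal E(t)\le S(0.3)+\int_{0.3}^{0.41}p
 \le-0.00029+0.11\cdot0.0035=0.000095 .
\]

In every case $\varepsilon+\Theta(z)\le0.15099$. Hence
$\mathcal L\le0.30198$, and Theorem~\ref{thm:main} follows. \qed

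\section{Discussion}

The estimates in Section~\ref{sec:estimates} carry several digits because
there is little room. The curves $a(x)=b(x)=\theta\,\one\{x>\theta\}$ have
$\mathcal L=2F(\theta)I(\theta)>0.3016$, so Lemma~\ref{lem:curves} cannot
give $0.6984$ for this $F$. More generally, Peng and Tang~\cite{PT25} showed
that rank-based gain sharing cannot exceed $0.7027$ for random arrivals,
even on unweighted graphs.

The coefficients of $F$ were tuned so that $\Theta$ is nearly flat for
thresholds close to $\theta$, and we do not claim that they are optimal.
Proposition~\ref{prop:threshold} uses $F$ only through monotonicity
properties of $F(z)/z$. It may therefore help in finding the best score
distribution.

\section*{AI Disclosure}

This paper was written by an AI model. The arithmetic was done without
software and has not been machine-checked. The intermediate expansions are
displayed so that a reader can repeat it.

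\begin{thebibliography}{9}

\bibitem{DJK}
N.~R. Devanur, K.~Jain, and R.~D. Kleinberg.
Randomized primal-dual analysis of RANKING for online bipartite matching.
\emph{SODA}, 2013.

\bibitem{HSWZ}
Z.~Huang, E.~Sun, X.~Wu, and J.~Zhao.
Edge-weighted matching in the dark.
\emph{FOCS}, 2025. arXiv:2507.19366.

\bibitem{HTWZ}
Z.~Huang, Z.~G. Tang, X.~Wu, and Y.~Zhang.
Online vertex-weighted bipartite matching: Beating $1-1/e$ with random
arrivals. \emph{ACM Transactions on Algorithms}, 2019. arXiv:1804.07458.

\bibitem{JW}
B.~Jin and D.~P. Williamson.
Improved analysis of RANKING for online vertex-weighted bipartite matching
in the random order model. \emph{WINE}, 2021. arXiv:2007.12823.

\bibitem{KVV}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
An optimal algorithm for on-line bipartite matching. \emph{STOC}, 1990.

\bibitem{MY}
M.~Mahdian and Q.~Yan.
Online bipartite matching with random arrivals: An approach based on
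strongly factor-revealing LPs. \emph{STOC}, 2011.

\bibitem{PT25}
B.~Peng and Z.~G. Tang.
Revisiting Ranking for online bipartite matching with random arrivals: The
primal-dual analysis. \emph{EC}, 2025. arXiv:2503.04196.

\bibitem{PT26}
B.~Peng and Z.~G. Tang.
Harmonic Ranking for edge-weighted oblivious matching.
arXiv:2608.12176, 2026.

\bibitem{TWZ}
Z.~G. Tang, X.~Wu, and Y.~Zhang.
Toward a better understanding of randomized greedy matching.
\emph{Journal of the ACM}, 2023.

\end{thebibliography}

\end{document}
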